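\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\D}{\operatorname{D}}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\title{Hardness Condensation with Logarithmic Loss\\
in Deterministic Communication Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How hard must the small submatrices of a hard communication problem be?
We prove that a Boolean matrix with deterministic communication complexity
$c\ge3$ and input lengths $a,b$ has a $2^k$-by-$2^k$ submatrix of complexity
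at least $k-\log k-5$, for every $1\le k\le\max\{c/3,\;c-\log(ab)\}$.
Mackenzie recently obtained complexity $(1-\varepsilon)(k+1)$ at a guaranteed
input length of about $\varepsilon c/2$. Our bound removes that tradeoff. For
functions on $n$-bit inputs, a restriction to $c$-bit inputs keeps all but
$2\log n+5$ bits of the complexity.

Both logarithmic terms are necessary. For some matrices the hardest
$2^k$-by-$2^k$ submatrix has complexity $k-\log k\pm O(1)$ throughout
$0.51c\le k\le c-O(\log c)$. For others, essentially $\log(ab)$ bits are lost,
and no submatrix of side $2^{O(c)}$ keeps more than $99\%$ of the complexity.
We also find submatrices of exactly maximal complexity $k+1$, of size
$2^k$-by-$2^{8k}$ with $k=\Omega(c)$, and of size $2^k$-by-$2^k$ with
$k=\Omega(\sqrt c)$.

The main tool is a sample compression scheme for protocols. It encodes a
protocol of depth $s$ by at most $2^{s-1}$ inputs and $O(s2^s)$ bits.
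\end{abstract}

\section{Introduction}

Suppose Alice and Bob need $c$ bits of communication to evaluate a Boolean
matrix $M$. If each of them is confined to $2^k$ inputs, then $k+1$ bits are
enough, because one player can send an entire input. Hardness condensation
asks for a choice of these inputs on which nothing much better is possible,
with $k$ as close to $c$ as we can make it.

The question is due to Hamed Hatami and appears in the work of G\"o\"os,
Newman, Riazanov, and Sokolov~\cite{GNRS24}. Hrube\v{s}~\cite{Hrubes} obtained
complexity $\Omega(k)$ with $k=\Omega(\sqrt c)$. Mackenzie~\cite{Mac26} reached
the linear scale. For every $0<\varepsilon<1$, he found a square of complexity
at least $(1-\varepsilon)(k+1)$ with $k\ge\varepsilon c/2-O(\log c)$. He also
showed that some square of side $2^{c-2}$ has complexity at least
$c/3-O(\log c)$.

There are two losses here. One is the gap between the complexity of the square
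and its input length $k$. The other is the gap between $k$ and $c$. In
Mackenzie's theorem, shrinking the first gap enlarges the second. We bound
both at once by logarithmic terms, and show that neither term can be removed.

\subsection{Results}

Let $M:X\times Y\to\{0,1\}$ be a finite total matrix with at least two rows and
two columns. We write $\D(M)$ for its deterministic communication complexity,
with the output convention of~\cite{Mac26}. Its \emph{input lengths} are
$a=\ceil{\log|X|}$ and $b=\ceil{\log|Y|}$. Logarithms are binary. Let $H_k(M)$
be the largest complexity of a submatrix with at most $2^k$ rows and at most
$2^k$ columns. For $k\le\D(M)-2$, this maximum is attained by a square with
exactly $2^k$ distinct original rows and columns.

\begin{theorem}[Condensation with logarithmic loss]\label{thm:main}
Let $\D(M)=c\ge3$. For every integer $k$ with
$1\le k\le\max\{c/3,\;c-\log(ab)\}$, some $2^k$-by-$2^k$ submatrix of $M$ has
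complexity at least
\[
 k-\log k-5.
\]
\end{theorem}

Thus every matrix has a square of input length $\floor{c/3}$ whose complexity
is a $1-o(1)$ fraction of the maximum. If the original input lengths are
$2^{o(c)}$, the same holds at input length $(1-o(1))c$. Measured against the
original cost, the proof gives the following bound.

\begin{corollary}[Retained complexity]\label{cor:retained}
If $\D(M)=c\ge18$, then
\[
 H_{c-2}(M)\ge\max\left\{\frac{c+2}{3},\;c-\log(ab)-5\right\}.
\]
\end{corollary}

The next two theorems show that the terms $\log k$ and $\log(ab)$ are sharp.

\begin{theorem}[The term $\log k$ is necessary]\label{thm:logk}
For every $0<\varepsilon<1/2$, there are matrices of arbitrarily large
complexity $c$, with $a,b=O(c)$, such that
\[
 H_k(M)\le k-\log k+O_\varepsilon(1)
 \qquad\text{for all }k\ge(1/2+\varepsilon)c.
\]
\end{theorem}

For these matrices, Theorem~\ref{thm:main} is tight up to an additive constant
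whenever $(1/2+\varepsilon)c\le k\le c-\log(ab)$.

\begin{theorem}[The term $\log(ab)$ is necessary]\label{thm:logab}
For every $\varepsilon>0$, there are matrices of arbitrarily large complexity
$c$, with $\log(ab)=\Theta_\varepsilon(c)$, such that
\[
 H_k(M)\le c-(1-\varepsilon)\log(ab)+\log k\qquad\text{for all }k\ge1.
\]
There are also matrices of arbitrarily large complexity $c$ with
$H_k(M)\le0.99c$ for all $k\le2^{c/2000}$.
\end{theorem}

Without a bound on the input lengths, therefore, one cannot retain $(1-o(1))c$
bits. This remains so even if $k$ may be any polynomial in $c$.

Mackenzie asks whether a square of complexity exactly $k+1$ always exists with
$k=\Omega(c)$. We do not settle this question. We prove two partial results.
Let $C(M)$ be the least number of monochromatic rectangles that cover $M$.

\begin{theorem}[Exactly maximal restrictions]\label{thm:exact}
Let $\D(M)=c$, and let $k$ be a positive integer.
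\begin{enumerate}
\item If $13\le k<c/9$, some $2^k$-by-$2^{8k}$ submatrix has complexity $k+1$.
\item If $C(M)>2^{6k+2}$, some $2^k$-by-$2^k$ submatrix has complexity $k+1$.
\end{enumerate}
\end{theorem}

Aho, Ullman, and Yannakakis~\cite{AUY83} proved that $\D(M)=O(\log^2C(M))$. So
for every matrix with large $c$, the second part gives an exactly maximal
square with $k=\Omega(\sqrt c)$.

\subsection{Proof ideas}

As in~\cite{Mac26}, we assume that all small submatrices have depth at most
$s$ and build a protocol for $M$. There, ``small'' means side $2^{4s}$. We need
only side $32s2^s$ (Theorem~\ref{thm:local}).

\paragraph{Compressing a protocol.}
Take a protocol for a submatrix, and keep a row basis and a column basis at
every node of its tree. The children of a node can inherit most of their
bases. For example, if Alice splits the rows of an identity matrix, both parts
inherit complete bases. If she splits an all-ones matrix, one part needs a new
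row, and the protocol pays for this with an extra accepting leaf. In general,
a split needs $r_0+r_1-r$ new inputs, where $r,r_0,r_1$ are the ranks of the
parent and its children. These numbers telescope to at most the number of
accepting leaves. From the bases alone we can rebuild a protocol, valid on the
given submatrix and possibly on much more.

\paragraph{Sampling and amplification.}
A protocol for a random submatrix is thus determined by a small part of the
sample and a short bit string. It handles the rest of the sample, so it must
handle most rows and most columns of $M$. The minimax theorem gives a random
protocol that handles each fixed input with probability $7/8$. Alternating
choices by Alice and Bob remove the remaining failures at a cost of
$\log(ab)+O(1)$ bits.

\paragraph{The two examples.}
For Theorem~\ref{thm:logk}, Alice holds an edge of a bipartite graph, Bob holds
a non-edge, and they ask whether the two meet. Describing the graph in pieces
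of logarithmic size saves a logarithmic factor on every large submatrix. For
Theorem~\ref{thm:logab}, Alice holds a point and Bob holds a long list of
lines. A hash function that separates Bob's lines makes the problem cheaper.
A few hash functions serve any small set of lists. On the full matrix, Bob
must spend many bits to choose one.

\subsection{Related work}

Hrube\v{s}~\cite{Hrubes} and Mackenzie~\cite{Mac26} count the maximal easy sets
of inputs in terms of the rank $r$ of the whole matrix. Mackenzie's count
spends $O(r\log r)$ bits on each leaf, and this causes the tradeoff in his
theorem. Our compression scheme replaces that count. We keep his
local-to-global formulation, his rule for joining rectangles, and the
treatment of high rank by a nonsingular minor, which already appears
in~\cite{GNRS24}. The constant $1/3$ arises for the same reason as in his
Theorem~A.1.

The principle that compression implies generalization is due to Littlestone
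and Warmuth~\cite{LW86}. Lipton and Young~\cite{LY94} used minimax and sampling
to find small witnesses of hardness. Amplification by alternating unions and
intersections goes back to Moore and Shannon~\cite{MS56} and
Valiant~\cite{Val84}.

The matrix in Theorem~\ref{thm:logk} and its counting lower bound are modelled
on the factor-two separation of Kushilevitz, Linial, and
Ostrovsky~\cite{KLO99}. What is new there is the protocol for all its large
submatrices, which borrows the grouping idea of Lupanov's formula
synthesis~\cite{Lup60}.

In the query model, condensation by fixing variables must lose a polynomial
factor~\cite{GNRS24,KMN26}. Kayal~\cite{Kayal26} recently determined the
optimal exponent for deterministic query complexity.

\section{Preliminaries}

A protocol is a binary tree. Each internal node belongs to one player, who
chooses a child as a function of their own input. Each leaf carries a fixed
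output bit. The complexity $\D(M)$, also called the depth of $M$, is the least
depth of a correct protocol. Rank is over the reals, and a matrix with no rows
or no columns has rank zero. Deleting duplicate rows and columns preserves
rank, depth, and $C(M)$.

A protocol of depth at most $s$, where $s\ge1$, can be put in \emph{normal
form}: the tree is complete of depth $s$, and the last bit sent is the output.
To do this, pad short branches with constant messages. If two sibling leaves
have the same output, let the speaker send that output. A protocol in normal
form has $2^{s-1}$ leaves labelled one, some of which may be unreachable.

\begin{lemma}[{see \cite[Lemma~4.1]{Mac26}}]\label{lem:facts}
Let $M$ have rank $r$, and let $s\ge1$.
\begin{enumerate}
\item $M$ has at most $2^r$ distinct rows and at most $2^r$ distinct columns.
\item If every submatrix with at most $2^{s-1}+1$ rows and columns has depth
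at most $s$, then $r\le2^{s-1}$. In particular, this holds if $\D(M)\le s$.
\item $\D(M)\le\min\{a,b\}+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A row is determined by its entries on $r$ basis columns, and similarly for a
column. A protocol in normal form writes a matrix as a sum of $2^{s-1}$
matrices of rank at most one. So a nonsingular minor of order $2^{s-1}+1$ has
depth greater than $s$. For the last part, one player sends an input and the
other answers.
\end{proof}

By the last part, both sides of $M$ have more than $2^k$ inputs when
$k\le\D(M)-2$. We may then enlarge a smaller submatrix to side exactly $2^k$,
which cannot lower its depth.

A \emph{rectangle} is a pair $(A,B)$ with $A\subseteq X$ and $B\subseteq Y$.
Either side may be empty, and containment of rectangles means containment of
both sides. The rectangle is \emph{$s$-easy} if a side is empty or
$\D(M[A,B])\le s$. The \emph{Alice join} and the \emph{Bob join} of
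$(A_0,B_0)$ and $(A_1,B_1)$ are, respectively,
\[
 (A_0\cup A_1,\;B_0\cap B_1)\qquad\text{and}\qquad(A_0\cap A_1,\;B_0\cup B_1).
\]
Either join of two $s$-easy rectangles is $(s+1)$-easy, because the named
player can say which rectangle to use.

\section{Compressing a protocol}\label{sec:compression}

Let $r=\rank(M)$, and fix a nonsingular $r$-by-$r$ submatrix $M[S_*,T_*]$. Fix
$s\ge1$ and put $L=2^{s-1}$. A \emph{decoder} of arity $(p,q)$ is a map from
$X^p\times Y^q$ to $s$-easy rectangles. Decoders may depend on all of $M$.

\begin{lemma}[Compression]\label{lem:compression}
There is a family of at most $2^{(3s+2)L}$ decoders, each of some arity $(p,q)$
with $p+q\le L-r$, with the following property. Every $s$-easy rectangle
$(U,V)\supseteq(S_*,T_*)$ is contained in $\Phi(\mathbf x,\mathbf y)$ for some
decoder $\Phi$ in the family and some $\mathbf x\in U^p$, $\mathbf y\in V^q$.
\end{lemma}

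\begin{proof}
Take a protocol in normal form for $(U,V)$. Let $(U_v,V_v)$ be the rectangle at
node $v$, so that an Alice node splits $U_v$ and a Bob node splits $V_v$. Put
$r_v=\rank M[U_v,V_v]$. This is at most the number of leaves labelled one in
the subtree at $v$. Hence
\begin{equation}\label{eq:level}
 \sum_{v\text{ at depth }j}r_v\le L\qquad(0\le j\le s).
\end{equation}

\emph{Choosing bases.}
We choose a row basis $S_v\subseteq U_v$ and a column basis $T_v\subseteq V_v$
of each matrix $M[U_v,V_v]$. At the root we use $S_*$ and $T_*$. Let $w$ be a
child of an Alice node $v$, so that $V_w=V_v$. The rows $S_v\cap U_w$ are
independent in $M[U_w,V_w]$. Extend them by \emph{new} rows to a basis $S_w$.
The columns $T_v$ still span the column space of $M[U_w,V_w]$, so choose a
basis $T_w\subseteq T_v$. At Bob nodes, exchange the roles of rows and columns.

If $v$ has children $w_0,w_1$, the number of new inputs introduced at $v$ is
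$r_{w_0}+r_{w_1}-r_v$. Summing over the internal nodes and using
\eqref{eq:level}, the total, counted with repetitions, is
\[
 \sum_{v\text{ a leaf}}r_v-r\le L-r.
\]
Let $\mathbf x$ and $\mathbf y$ list the new rows and the new columns, in
breadth-first order of the nodes that receive them.

\emph{The record.}
Regard each basis as an ordered list, with its inherited members first and in
their inherited order. For each internal node $v$, in breadth-first order,
record:
\begin{itemize}
\item the speaker, using one bit;
\item which child receives each member of the speaker's basis, using $r_v$
bits;
\item which members of the other player's basis each child keeps, using $2r_v$
bits.
\end{itemize}
The last item determines the ranks of the children. So the record can be
parsed from left to right, and it determines how many new inputs each node
receives. Together with $\mathbf x$ and $\mathbf y$, it determines every $S_v$
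and $T_v$. By \eqref{eq:level}, its length is at most $2L+3sL$. No record is a
proper prefix of another, so there are at most $2^{(3s+2)L}$ records. We define
one decoder for each record that occurs.

\emph{Decoding downwards.}
The decoder recovers the lists $S_v,T_v$ and defines rectangles $(X_v,Y_v)$,
starting from $(X,Y)$ at the root. For a child $w$ of an Alice node $v$, it
sets $Y_w=Y_v$ and
\[
 X_w=\{x\in X_v:\ M[x,Y_v]\text{ lies in the row space of }M[S_w,Y_v]\}.
\]
Bob nodes are symmetric. We claim that, on the tuples constructed above,
\begin{equation}\label{eq:invariant}
 (U_v,V_v)\subseteq(X_v,Y_v)\qquad\text{and}\qquad\rank M[X_v,Y_v]=r_v.
\end{equation}
This holds at the root. Suppose that it holds at an Alice node $v$. Then
$M[X_v,V_v]$ and $M[X_v,Y_v]$ both have rank $r_v$. So every linear relation
among rows of $X_v$ that holds on the columns $V_v$ also holds on $Y_v$. Each
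row of $U_w$ is a combination of the rows $S_w$ on $V_v$, and therefore on
$Y_v$. This gives $U_w\subseteq X_w$. The rank of $M[X_w,Y_w]$ is at most
$|S_w|=r_w$ by definition, and at least $r_w$ by containment. The case of a Bob
node is symmetric, so \eqref{eq:invariant} follows.

\emph{Decoding upwards.}
The lists at a leaf $v$ have length at most one. Hence $M[X_v,Y_v]$ has rank at
most one, whatever tuples the decoder is given. If the rank is zero, put
$(A_v,B_v)=(X_v,Y_v)$. If it is one, obtain $(A_v,B_v)$ by deleting the zero
rows and zero columns, which leaves an all-ones matrix. In both cases
$(A_v,B_v)$ is $0$-easy. At an internal node, let $(A_v,B_v)$ be the speaker's
join of the rectangles at the children. The decoder outputs the rectangle at
the root, which is always $s$-easy.

It remains to check that $(U_v,V_v)\subseteq(A_v,B_v)$ on the tuples
constructed above. At a leaf with $r_v=0$, this is \eqref{eq:invariant}. At a
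leaf with $r_v=1$, the matrix $M[U_v,V_v]$ is nonempty and all ones, so none of
its rows or columns is deleted. Finally, each internal $(U_v,V_v)$ is itself
the speaker's join of its children, so the containment passes up to the root.
\end{proof}

We will apply the lemma three times in the following setting. A \emph{row list}
consists of $S_*$ followed by randomly sampled rows. A \emph{column list}
consists of $T_*$ followed by randomly sampled columns. A \emph{code} is a
decoder from the family, of arity $(p,q)$, together with a sequence of $p$
positions in the row list and a sequence of $q$ positions in the column list.
The code reads the inputs at these positions and decodes them to a rectangle.
It \emph{fits} if this rectangle contains both lists.

If the listed submatrix has depth at most $s$, then some code fits, by
Lemma~\ref{lem:compression}. On the other hand, the rectangle of a fixed code
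depends only on the samples that the code reads.

\section{Condensation}

\subsection{From a sample to most inputs}

\begin{lemma}\label{lem:sample}
Let $s\ge1$, and suppose every submatrix with at most $32s2^s$ rows and columns
has depth at most $s$. For all distributions $\mu$ on $X$ and $\nu$ on $Y$,
some $s$-easy rectangle $(A,B)$ has $\mu(A)\ge7/8$ and $\nu(B)\ge7/8$.
\end{lemma}

\begin{proof}
Put $L=2^{s-1}$ and $m=64sL=32s2^s$. Lemma~\ref{lem:facts} gives $r\le L$. Form
row and column lists of length $m$, using independent samples from $\mu$ and
$\nu$. The number of codes is at most
\[
 2^{(3s+2)L}m^L=2^{(4s+7+\log s)L}\le2^{11sL}.
\]
Each code leaves at least $(m-r)-(L-r)\ge63sL$ samples unread in each list.

Suppose that no rectangle satisfies the conclusion. Fix a code and condition on
the samples it reads. One side of its rectangle has measure less than $7/8$.
So the code fits with probability at most $(7/8)^{63sL}\le2^{-12sL}$. By the
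union bound, with positive probability no code fits. But the listed submatrix
always has depth at most $s$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:minimax}
Suppose that for all $\mu$ and $\nu$, some $s$-easy rectangle has
$\mu(A)\ge\alpha$ and $\nu(B)\ge\beta$. Then there is a random $s$-easy
rectangle with $\Pr[x\in A]\ge\alpha$ for every $x\in X$ and
$\Pr[y\in B]\ge\beta$ for every $y\in Y$.
\end{lemma}

\begin{proof}
Consider a finite zero-sum game. The maximizer picks an $s$-easy rectangle. The
minimizer picks either a row $x$, with payoff $\mathbf 1[x\in A]-\alpha$, or a
column $y$, with payoff $\mathbf 1[y\in B]-\beta$. Every mixed strategy of the
minimizer is a mixture of some $\mu$ and some $\nu$, so it has a reply with
nonnegative payoff. The minimax theorem gives the required distribution.
\end{proof}

\subsection{From most inputs to all inputs}

\begin{lemma}[Amplification]\label{lem:amplify}
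Suppose a random $s$-easy rectangle misses each fixed row and each fixed column
with probability at most $1/8$. Then $\D(M)\le s+\log(ab)+5$. Moreover,
$\D(M)\le s+2t$ for every integer $t\ge0$ with $\rank(M)\le2^t$.
\end{lemma}

\begin{proof}
Say that a random rectangle has \emph{type} $(\alpha,\beta)$ if it misses each
row with probability at most $2^{-\alpha}$ and each column with probability at
most $2^{-\beta}$. The Alice join of two independent copies then has type
$(2\alpha,\beta-1)$. Their Bob join has type $(\alpha-1,2\beta)$. Doing one
operation after the other gives type $(2\alpha-1,2\beta-2)$. We start from type
$(3,3)$. By induction, for every $t\ge0$ there is a random $(s+2t)$-easy
rectangle of type $(2+2^t,2+2^t)$.

Keep one copy of each distinct row and column. If $\rank(M)\le2^t$, each side
now has at most $2^{2^t}$ inputs. The expected number of missed inputs is at
most $1/2$, so some outcome misses none. This proves the second claim.

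For the first claim, assume by symmetry that $a\le b$. Put $b'=\min\{b,2^a\}$.
Then $a\le b'$, and there are at most $2^{b'}$ distinct columns. Take
$t=\ceil{\log a}+1$, which gives type $(2+2a,2+2a)$. Now apply the Bob join
operation $j=\ceil{\log(b'/a)}\le a$ more times. The result has type
$(2+a,2+b')$, so again some outcome misses nothing. Its depth is at most
$s+2t+j\le s+\log(ab)+5$.
\end{proof}

\subsection{The hard square}

\begin{theorem}[Local-to-global principle]\label{thm:local}
Let $s\ge1$ be an integer. If every submatrix with at most $32s2^s$ rows and
columns has depth at most $s$, then
\[
 \D(M)\le\min\{3s-2,\;s+\log(ab)+5\}.
\]
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:sample} and~\ref{lem:minimax} supply the hypothesis of
Lemma~\ref{lem:amplify}. By Lemma~\ref{lem:facts}, we may take $t=s-1$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:retained}]
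Let $k\ge1$ and $s=H_k(M)$. Since $M$ is not constant, $s\ge1$. If
$s<k-\log k-5$, then $32s2^s\le2^k$, and Theorem~\ref{thm:local} applies. In
all cases, therefore,
\begin{equation}\label{eq:master}
 H_k(M)\ge\min\left\{k-\log k-5,\;
 \max\Bigl\{\frac{c+2}{3},\;c-\log(ab)-5\Bigr\}\right\}.
\end{equation}
In the range of Theorem~\ref{thm:main}, the first term is the minimum. Also
$a,b\ge c-1\ge2$ and $c/3\le c-2$, so $k\le c-2$. We may thus enlarge the
submatrix to a square of side exactly $2^k$.

For the corollary, take $k=c-2$. The first term of \eqref{eq:master} is then
$c-\log(c-2)-7$. This is at least $(c+2)/3$ when $c\ge18$. It is at least
$c-\log(ab)-5$ because $ab\ge(c-1)^2\ge4(c-2)$.
\end{proof}

\section{Exactly maximal restrictions}

So far we have used only that a decoder reads $O(2^s)$ inputs. The exact bound
$p+q\le L-r$ gives more. A protocol that saves even one bit on $2^k$ rows
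leaves half of those rows unread.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put $m=2^k$ and $L=m/2$, and use Lemma~\ref{lem:compression} with $s=k$. In
each part, suppose for a contradiction that all submatrices of at most the
stated size have depth at most $k$. Then $r\le L$. Refuting this supposition is
enough, because there is room to enlarge a smaller submatrix: we have $c>9k$ in
the first part and $c\ge\log C(M)>6k+2$ in the second.

\emph{Part 1.}
Put $n=2^{8k}$, $\delta=2^{-6k}$, and $\eta=\delta/32$. Given $\mu$ and $\nu$,
form a row list of length $m$ and a column list of length $n$ from independent
samples.

A decoder of arity $(p,q)$ gives $m^pn^q$ codes. Each leaves at least
$m-r-p\ge L+q$ row samples unread. The probability that one of these codes fits
and has $\mu(A)<\delta$ is at most
\[
 m^pn^q\delta^{L+q}=m^p(n\delta)^q\delta^L\le(2^{2k}\delta)^L=2^{-4kL}.
\]
The sum over all decoders is at most $2^{(2-k)L}<1/2$.

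There are at most $2^{(11k+2)L}$ codes in all. A fixed code fits and has
$\nu(B)<1-\eta$ with probability at most
\[
 (1-\eta)^{n-L}\le2^{-\eta n/2}=2^{-2^{k-5}L}.
\]
Since $2^{k-5}\ge11k+3$ for $k\ge13$, the sum over all codes is again less than
$1/2$.

Some code always fits. Hence some $k$-easy rectangle has $\mu(A)\ge\delta$ and
$\nu(B)\ge1-\eta$. Apply Lemma~\ref{lem:minimax}, and combine
$4/\delta=2^{6k+2}$ independent copies of the resulting random rectangle by a
balanced tree of Alice joins. The result is $(7k+2)$-easy. It misses each row
with probability at most $e^{-4}<1/8$, and each column with probability at most
$4\eta/\delta=1/8$. Lemma~\ref{lem:amplify} with $t=k-1$ gives $c\le9k$, a
contradiction.

\emph{Part 2.}
Delete duplicate rows and columns, so that $M$ has at most $2^{2r}\le2^m$
entries. Let $\pi$ be any distribution on $X\times Y$. Draw $m-r$ independent
pairs from $\pi$, and use their coordinates to form row and column lists of
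length $m$. There are at most $2^{(4k+2)L}$ codes. Each leaves at least $L$
pairs with neither coordinate read. If every $k$-easy rectangle had mass less
than $2^{-4k-2}$, then with positive probability no code would fit.

So some $k$-easy rectangle has mass at least $2^{-4k-2}$. One leaf of its
protocol is a monochromatic rectangle of mass at least $2^{-5k-2}$. Apply this
repeatedly, with $\pi$ uniform on the entries not yet covered. After
$2^{5k+2}m$ steps, at most $2^me^{-m}<1$ entries remain. Thus
$C(M)\le2^{6k+2}$, a contradiction.
\end{proof}

\section{The loss against the retained input length}

We now prove Theorem~\ref{thm:logk}. Let $n$ be a large power of two, and
colour the edges of the complete bipartite graph $K_{n,n}$ red and blue. Alice
holds a red edge $(u,v)$ and Bob holds a blue edge $(u',v')$. The answer is one
if the edges share an endpoint. They cannot share both endpoints. Call this
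matrix $M_\chi$, where $\chi$ is the colouring. Its input lengths are at most
$2\log n$.

\subsection{The whole matrix is hard}

\begin{lemma}\label{lem:edges-hard}
Some colouring has $\D(M_\chi)\ge2\log n-\log\log n-O(1)$.
\end{lemma}

\begin{proof}
Fix two disjoint perfect matchings. Consider the $2^{n^2-2n}$ colourings in
which the first is red and the second is blue. Suppose each of them has a
protocol of depth at most $c$.

With two more bits, every accepting leaf can identify the common endpoint.
Indeed, fix a red edge in the leaf's rectangle. Bob says which endpoint $z$ of
that edge lies on his own. Suppose at least two blue edges remain. An edge
avoiding $z$ meets at most one of them, so every red edge in the rectangle
contains $z$. If only one blue edge remains, Alice says which of its endpoints
lies on her edge.

Delete the unreachable nodes, and label each accepting leaf by its common
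endpoint. Let $Z_t$ be the set of labels in the subtree at node $t$. A vertex
is in $Z_t$ exactly when it lies on both a red edge and a blue edge of the
rectangle at $t$. In particular, the set at the root contains every vertex.

We claim that the tree, with its speakers and labels, determines $\chi$. Given
an edge $e$, play the following game from the root. The speaker must move to a
child $t$ for which $Z_t$ contains both endpoints of $e$, and loses if there is
none. Play never reaches a leaf, so someone loses. If $e$ is red, Alice can
follow the protocol on input $e$. Her moves keep $e$ among the rows and leave
the columns unchanged, so they are always legal. She therefore wins. If $e$ is
blue, Bob wins in the same way. The game depends only on $e$ and the labelled
tree, which proves the claim.

A binary tree of depth $c+2$ has fewer than $2^{c+3}$ possible nodes. Each is
absent, an Alice node, a Bob node, a rejecting leaf, or a leaf with one of $2n$
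labels. Hence $2^{c+3}\log(2n+4)\ge n^2-2n$.
\end{proof}

\subsection{Every large square has a shortcut}

We use a standard coding fact. Suppose a protocol sends at most $\rho$ messages
over arbitrary alphabets and has $\Lambda$ complete transcripts. Then it can be
implemented in depth at most $\log\Lambda+\rho$. To see this, encode a message
that reduces the number of possible transcripts from $\Lambda'$ to $\Lambda''$
by $\ceil{\log(\Lambda'/\Lambda'')}$ bits. Kraft's inequality provides a prefix
code with these lengths, and the logarithms telescope.

\begin{lemma}\label{lem:edges-easy}
Fix $0<\varepsilon<1/2$ and let $n$ be large. If $n^{1+\varepsilon}\le2^k\le n^2$,
then every colouring satisfies $H_k(M_\chi)\le k-\log k+O_\varepsilon(1)$.
\end{lemma}

\begin{proof}
Put $m=2^k$ and $K=\floor{(\varepsilon/4)\log n}$. Let $E$ be the set of red and
blue edges that index the submatrix, so $|E|\le2m$. For a left vertex $u$, let
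$g(u)$ be the least power of two that is at least $\max\{1,\deg_E(u)/K\}$.
These numbers take $O(\log n)$ values, and $\sum_ug(u)\le n+4m/K$.

For each value $g$, choose a uniformly random map $\pi_g$ from the right
vertices to $[g]$. Place the edge $(u,v)\in E$ in the \emph{cell}
$(u,\pi_{g(u)}(v))$. There are at most $n+4m/K$ cells. Call a cell
\emph{crowded} if it has more than $2K$ edges. For a fixed edge, the number of
other edges in its cell is binomial, with mean and variance at most $K$. By
Chebyshev's inequality, its cell is crowded with probability at most $1/K$. Fix
the maps so that at most $2m/K$ edges lie in crowded cells.

The edges of a cell have distinct right endpoints. So a random red--blue
colouring $h$ of the right vertices satisfies $h(v)=\chi(u,v)$ throughout a
given uncrowded cell with probability at least $4^{-K}\ge n^{-\varepsilon/2}$.
There are at most $n^2$ nonempty cells. By the union bound, some family of
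$R=O(n^{\varepsilon/2}\log n)$ colourings contains such an $h$ for every
uncrowded cell. Assign one to each of these cells.

The players first say whether their cells are crowded. If one is, that player
names their edge and the other answers. This gives $O(m/K)$ transcripts.
Otherwise, Alice sends $g=g(u)$, then $\pi_g(v)$, then the colouring $h$ of her
cell. After each message, Bob says whether his corresponding value is the same.
They stop at the first difference and finish as follows.
\begin{enumerate}
\item If the values of $g$ differ, then $u\ne u'$. Alice sends $v$.
\item If the values of $\pi_g$ differ, then $v\ne v'$. Alice sends $u$.
\item If the colourings differ, then the cells differ although the values of
$\pi_g$ agree. So $u\ne u'$, and Alice sends $v$.
\item If nothing differs, then $h(v)$ is red and $h(v')$ is blue. So $v\ne v'$,
and Alice sends $u$.
\end{enumerate}
In each case Bob now knows the answer and sends it.

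In cases 2 and 4, Alice's messages are determined by her cell. This gives
$O(n+m/K)$ transcripts. In cases 1 and 3, they are determined by $g$, $h$, and
$v$. This gives $O(nR\log n)=O(n^{1+\varepsilon/2}\log^2n)$ transcripts. As
$m\ge n^{1+\varepsilon}$, the total is $O(m/K)$. The number of messages is
constant, so the depth is at most $k-\log K+O(1)$. Finally,
$K=\Omega(\varepsilon k)$ because $k\le2\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logk}]
Take the colouring from Lemma~\ref{lem:edges-hard}. Then $a,b=O(c)$. For large
$n$, the condition $k\ge(1/2+\varepsilon)c$ implies $2^k\ge n^{1+\varepsilon}$.
So Lemma~\ref{lem:edges-easy} gives the bound up to $k=2\log n$. Beyond that
point $H_k$ is constant, while $k-\log k$ increases.
\end{proof}

\section{The loss against the original complexity}

It remains to prove Theorem~\ref{thm:logab}. Fix an integer $d\ge5$, let $n$ be
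large in terms of $d$, and put
\[
 Q=2^{(d+3)n},\qquad N=2n\cdot2^n.
\]
A \emph{line} in direction $i$ is a subset of $[Q]^d$ obtained by fixing every
coordinate except the $i$th. Two lines are \emph{separated} if they have
different values in every coordinate that both of them fix. There are at least
$d-2$ such coordinates, so separated lines are disjoint.

Alice holds a point of $X=[Q]^d$. Bob holds a set of at most $N$ pairwise
separated lines, and $Y$ is the family of all such sets. The answer is one if
Alice's point lies on one of Bob's lines. We have
$2^N\le|Y|\le(dQ^{d-1}+1)^N$, and hence
\begin{equation}\label{eq:lengths}
 \log(ab)=n+O_d(\log n).
\end{equation}

\subsection{Small submatrices are cheaper}

\begin{lemma}\label{lem:lines-easy}
For every $k\ge1$,
\[
 H_k(M)\le(d-1)\log Q+\frac{2n}{d-2}+\log k+O_d(\log n).
\]
\end{lemma}

\begin{proof}
Put $\ell=\ceil{2\log N/(d-2)}\le\log Q$. An \emph{encoding} gives each
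coordinate its own bijection from $[Q]$ to $\{0,1\}^{\log Q}$. Call it
\emph{good} for a column if any two lines of that column have different
$\ell$-bit prefixes in some coordinate that both fix. A uniformly random
encoding fails to be good with probability at most
$\binom N2\,2^{-\ell(d-2)}<1/2$. So for any $2^k$ columns, there is a list of
$k$ encodings that contains a good one for each column.

Bob names a good encoding from this list. Alice sends the $\ell$-bit prefixes
of her $d$ coordinates. At most one of Bob's lines is consistent with them. He
names its direction, or reports that there is none. If there is one, Alice
sends the remaining bits of the $d-1$ coordinates that it fixes, and Bob
answers. The cost is at most
\[
 \ceil{\log k}+d\ell+\ceil{\log(d+1)}+(d-1)(\log Q-\ell)+1,
\]
which gives the stated bound.
\end{proof}

\subsection{The whole matrix is hard}

We show that Bob's first $n$ bits can be made useless for reducing the rank,
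and that Alice wastes one bit in every $d$.

A \emph{transversal} in direction $i$ is a set $P\subseteq X$ of at least
$Q^{d-1}2^{-dn}$ points, no two of which lie on a common line in direction $i$.
Call a column set $B$ \emph{defective} if $\rank M[P,B]\le|P|/2$ for some
transversal $P$.

\begin{lemma}\label{lem:defective}
The set $Y$ is not a union of $2^n$ defective sets.
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_{2^n}$ be defective, with transversals $P_j$. Let
$W_j\subseteq\mathbb R^{P_j}$ be the column space of $M[P_j,B_j]$. For each
$j$, sample $2n$ independent uniform points of $P_j$, and take the lines
through them in the direction of $P_j$. This gives $N$ independent random
lines.

A fixed coordinate of any one of these lines takes a given value with
probability at most $Q^{d-2}/|P_j|\le2^{-3n}$. So the lines are pairwise
separated except with probability at most $dN^22^{-3n}=o(1)$.

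Let $f_j\in\mathbb R^{P_j}$ be the sum of the indicator vectors of all $N$
lines, restricted to $P_j$. Each line sampled for index $j$ contributes exactly
the unit vector at its sampled point. Choose $J\subseteq P_j$, of size
$\dim W_j\le|P_j|/2$, such that a vector of $W_j$ is determined by its
coordinates in $J$. All $2n$ points sampled for index $j$ fall in $J$ with
probability at most $2^{-2n}$. Otherwise, condition on which of them is the
first to fall outside $J$, and on all the other $N-1$ samples. That point is
then uniform on $P_j\setminus J$. Its possible values give distinct vectors
$f_j$ that agree on $J$, and at most one of these lies in $W_j$. Hence
\[
 \Pr[f_j\in W_j]\le2^{-2n}+2/|P_j|=o(2^{-n}).
\]

In some outcome, therefore, the lines are pairwise separated and
$f_j\notin W_j$ for all $j$. The lines then form a column $y$ with
$M[P_j,y]=f_j$ for every $j$. This column lies in no $B_j$.
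\end{proof}

\begin{lemma}\label{lem:lines-hard}
We have $\D(M)\ge(d-1)\log Q+n$.
\end{lemma}

\begin{proof}
Let $\tau(B)$ be the least number of defective sets that cover $B$. This is
finite, because single columns are defective. It is subadditive under unions,
and $\tau(Y)>2^n$ by Lemma~\ref{lem:defective}.

Walk down an optimal protocol. At an Alice node, go to a child with at least
half of the rows. At a Bob node, go to a child whose column set has at least
half the value of $\tau$. Stop when Alice has sent $dn$ bits, or Bob has sent
$n$ bits, or a leaf is reached. Suppose we stop at the rectangle $(A,B)$, after
$i$ bits from Alice and $j$ bits from Bob. Then $|A|\ge Q^d2^{-i}$ and
$\tau(B)>2^{n-j}\ge1$. In particular, $B$ is not defective.

The Loomis--Whitney inequality~\cite{LW49} states that
$|A|^{d-1}\le\prod_{t=1}^d\lambda_t$, where $\lambda_t$ is the number of lines
in direction $t$ that meet $A$. Take a direction with the largest $\lambda_t$,
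and choose one point of $A$ on each of these lines. This gives a set
$P\subseteq A$ with
\[
 |P|\ge Q^{d-1}2^{-i+i/d}.
\]
Since $i\le dn$, the set $P$ is a transversal. So $\rank M[A,B]>|P|/2>1$. Thus
we did not stop at a leaf, and $i/d+j\ge n$. By Lemma~\ref{lem:facts}, the
remaining subtree has depth at least $\log|P|$. Altogether,
\[
 \D(M)\ge i+j+\log|P|\ge(d-1)\log Q+i/d+j\ge(d-1)\log Q+n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logab}]
Lemma~\ref{lem:lines-hard} and the bound $c\le d\log Q+1$ give $c=\Theta_d(n)$.
By Lemmas~\ref{lem:lines-easy} and~\ref{lem:lines-hard},
\[
 H_k(M)\le c-\Bigl(1-\frac2{d-2}\Bigr)n+\log k+O_d(\log n).
\]
Choose $d$ with $2/(d-2)<\varepsilon$. For large $n$, the first assertion
follows from \eqref{eq:lengths}.

For the second assertion, take $d=6$. Then $46n\le c\le54n+1$ and
$H_k(M)\le45.5n+\log k+O(\log n)$. If $\log k\le c/2000$ and $n$ is large, this
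is at most $45.54n\le0.99c$.
\end{proof}

\section{Further questions}

What is the largest fraction of $c$ that can always be retained on $2^{O(c)}$
inputs per player? It is $1-o(1)$ when the input lengths are $2^{o(c)}$. For
unrestricted matrices, we know only that it lies between $1/3$ and $0.99$.

Is the term $\log k$ still necessary when $k$ is a small constant fraction of
$c$? Our example needs $k>c/2$, so Mackenzie's question about exactly maximal
squares remains open. Theorem~\ref{thm:logk} shows that a positive answer
cannot have a constant above $1/2$. Lemma~\ref{lem:facts} and
Theorem~\ref{thm:exact} show that a negative answer needs matrices whose rank
and cover number are both $2^{o(c)}$.

\end{document}
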